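\documentclass[reqno,11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[textheight=24cm,totalwidth=16.5cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\def\C{\mathbb{C}}\def\Q{\mathbb{Q}}\def\R{\mathbb{R}}\def\Z{\mathbb{Z}}
\def\cA{\mathcal{A}}\def\cB{\mathcal{B}}\def\cE{\mathcal{E}}\def\cF{\mathcal{F}}
\def\cN{\mathcal{N}}\def\cQ{\mathcal{Q}}\def\cT{\mathcal{T}}\def\cV{\mathcal{V}}\def\cZ{\mathcal{Z}}
\def\St{\mathfrak{S}}\def\fn{\mathfrak{n}}
\def\Re{\operatorname{Re}}\def\var{\operatorname{var}}

\title{Divergent generating functions and the Pak--Yeliussizov conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
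Pak and Yeliussizov conjectured that if the ordinary and the exponential generating functions of a sequence are both differentially algebraic, then both are D-finite. We prove this conjecture modulo convergent series. If the exponential generating function is differentially algebraic, then the ordinary one either satisfies a \emph{linear} differential equation with convergent coefficients, or is strongly differentially transcendental. Nothing is assumed on the growth of the sequence or on the form of the equations. On the way, we show that a differentially algebraic series satisfies a linear equation with convergent coefficients exactly when each of its Stokes jumps involves finitely many exponentials.
\end{abstract}

\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}

A sequence $(a_n)_{n\geq0}$ of complex numbers has an ordinary and an exponential generating function (OGF and EGF),
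\[
O(x)=\sum_{n\geq0}a_nx^n,\qquad F(z)=\sum_{n\geq0}a_n\frac{z^n}{n!}.
\]
Let $\C(\{x\})$ be the field of germs of meromorphic functions at $0$. Our main result is the following dichotomy.

\begin{theorem}[See Theorems~\ref{thm:criterion} and~\ref{thm:finite}]\label{thm:main}
If $F$ is differentially algebraic over $\C(z)$, then $O$ is either D-finite over $\C(\{x\})$ or strongly differentially transcendental.
\end{theorem}

Here \emph{differentially algebraic} (D-algebraic) over a field means solution of a non-trivial algebraic differential equation with coefficients in that field, and \emph{D-finite} means that the equation can be taken linear. \emph{Strongly differentially transcendental} means not D-algebraic over $\C(\{x\})$.

\paragraph*{State of the art.}
The EGF of the Bell numbers is D-algebraic, whereas their OGF is strongly differentially transcendental, by a theorem of Klazar~\cite{Kla}. This led Pak and Yeliussizov \cite[Open Problem~2.4]{Pak} to conjecture that $O$ and $F$ are simultaneously D-algebraic over the rational functions only when they are D-finite.

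Bostan, Di Vizio and Raschel \cite{BDR24} verified the conjecture, with strong transcendence, for many classical families. They asked whether it has a version over $\C(\{x\})$. In \cite{BDR25} they met the same phenomenon for singular walks in the quarter plane at the critical value $t=\frac12$. Their proofs use difference Galois theory, as does the related theorem of Adamczewski, Dreyfus and Hardouin \cite{ADH}, and so require a linear difference equation for $O$. Labelled trees and the Sheffer sequences of logarithmic type are singled out in \cite{BDR24} as lying beyond this method.

Divergent solutions of non-linear equations also have an analytic theory. They are multisummable \cite{Bra,RS}. Their Stokes jumps are governed by the linearized equation: this is the idea of \'Ecalle's bridge equation \cite{Eca}, worked out by Costin \cite{Cos} for non-resonant systems of rank one. Wang and Zhong \cite{WZ} recently used the linearized equation to bound the number of leading exponential rates in such jumps, and deduced differential transcendence for some permutation classes. We know of no earlier result on the conjecture that allows arbitrary equations on both sides.

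\paragraph*{Our contributions and techniques.}
Theorem~\ref{thm:main} provides a version of the conjecture over $\C(\{x\})$, as asked for in \cite{BDR24}. It lets one read strong transcendence directly from the EGF.

\begin{corollary}[See Section~\ref{sec:remarks}]\label{cor:test}
Let $F$ be convergent and D-algebraic over $\C(z)$. Suppose that its branches have altogether infinitely many singular points, or that they span a space of infinite dimension, or that $F$ is entire of infinite order. Then $O$ is strongly differentially transcendental.
\end{corollary}

The proof of Theorem~\ref{thm:main} has two parts. The first is a characterization of linearity, valid with any number of levels and any resonances.

\begin{theorem}[See Theorem~\ref{thm:criterion}]
A series which is D-algebraic over $\C(\{x\})$ is D-finite over $\C(\{x\})$ if and only if each of its Stokes jumps involves finitely many exponentials.
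\end{theorem}

In the second part (Section~\ref{sec:main}) we show that a jump with infinitely many exponentials $e^{-\omega/x^k}$ prevents $F$ from being D-algebraic. For $k\neq1$, the Borel transform replaces $\omega$ by a multiple of $\omega^{1/(1-k)}$, which destroys the additive structure imposed by a differential equation. For $k=1$, the function $F$ has infinitely many singular points $\omega$, and they produce too many solutions of its linearized equation.

Theorem~\ref{thm:main} says nothing when $O$ converges, so the original conjecture is not settled here. Section~\ref{sec:conclusion} explains why that case is of a different nature.

\section{On the summation of D-algebraic series}\label{sec:sum}

We work at $s=1/x=\infty$. Put $\partial=d/ds$ and $K=\C(\{1/s\})$. Let $\widehat K$ be the field of formal Puiseux series in $1/s$, and $M\subset\widehat K$ the subfield of those which are D-algebraic over $K$. \emph{Levels} $k,\ell$ are positive rational numbers.

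\subsection{Growth in sectors}

Directions are real numbers $\theta=\arg s$, on the Riemann surface of the logarithm. A germ at $\theta$ is a holomorphic function on some sector $|\arg s-\theta|<\varepsilon$, $|s|>R$. The sheaves on $\R$
\[
\cE^k\supset\cZ^k\supset\cF^k\supset\cN^k
\]
consist of the germs which are $O(e^{c|s|^k})$ for, respectively, some real $c$, all $c>0$, some $c<0$, all real~$c$. The sheaf $\cA$ consists of the germs with an asymptotic expansion in $\widehat K$. We put $J_{d,k}=(d-\frac\pi{2k},d+\frac\pi{2k})$. Adding the upper (resp.\ lower) endpoint gives $J^+_{d,k}$ (resp.\ $J^-_{d,k}$).

A section $\phi$ of $\cE^k/\cN^k$ has an \emph{indicator} $h(\theta)=\limsup r^{-k}\log|\phi(re^{i\theta})|$. By the Phragm\'en--Lindel\"of theorem \cite[Ch.~I]{Lev}, on an interval $h$ is either identically $-\infty$ or continuous, and it bounds $\phi$ locally uniformly. Moreover, inside $J_{d,k}$, the quotient $h(\theta)/\cos k(\theta-d)$ is a convex function of $\tan k(\theta-d)$.

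\begin{lemma}\label{lem:PL}
\begin{enumerate}
\item[(a)] A section of $\cZ^k/\cF^k$ over an interval which vanishes at one point is zero.
\item[(b)] A non-zero section of $\cF^k/\cN^k$ over $J_{d,k}$ has indicator $-c\cos k(\theta-d)$ with $c>0$. Over $J^\pm_{d,k}$ there is no non-zero section.
\item[(c)] A section of $\cE^k/\cZ^k$ over $J_{d,k}$ which satisfies $\max(h,0)\leq C\cos k(\theta-d)$ and vanishes near one end is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
A non-positive convex function on an open interval which is negative somewhere is negative everywhere. So the vanishing set in (a) is open and closed. A convex function on $\R$ which is bounded above is constant. This gives (c) and the first claim of (b). The second follows since the cosine vanishes at the endpoints.
\end{proof}

\subsection{Multisummation}

A \emph{flag} is a decreasing family $\mathbf I=(I_k)_k$ of half-open intervals with $|I_k|=\pi/k$. A series $u\in\widehat K$ is \emph{multisummable along $\mathbf I$}, with levels $k_1<\dots<k_m$, if there exist a periodic section $u_0$ of $\cA/\cF^{k_1}$ over $\R$ with expansion $u$, and sections $u_j$ of $\cA/\cF^{k_{j+1}}$ over $I_{k_j}$, each lifting the previous one. Here $\cF^{k_{m+1}}=0$, and the function $u_m$ is the \emph{sum} $S_{\mathbf I}u$. A section over a half-open interval extends past its closed end, so these are the usual lateral sums. We use the following known results.

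\begin{enumerate}
\item[(M1)] \cite{MR} Periodic sections of $\cA/\cF^k$ correspond bijectively to Puiseux series of Gevrey order $1/k$. For $\ell>k$, the sheaf $\cF^k/\cF^\ell$ has no non-zero section over a closed interval of length $\pi/k$. Hence $u_j$ is determined by $u$ and $I_{k_1},\dots,I_{k_j}$, and inserting extra levels changes nothing.
\item[(M2)] \cite{Bra,RS} Every $u\in M$ is multisummable along every flag, with a finite set of levels independent of the flag. The sums continue one another as the intervals move, as long as their centres avoid a discrete set of \emph{singular directions}. The map $S_{\mathbf I}$ is a morphism of differential $K$-algebras.
\end{enumerate}

For each $k$ we also write $S_{\mathbf I}u$ for the induced section of $\cA/\cN^k$ over $I_k$. It depends only on the $I_\ell$ with $\ell\leq k$, and modulo $\cF^k$ only on those with $\ell<k$. At each point of $I_k$ it is represented by a true sum, along a flag modified above level $k$.

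\subsection{Transseries}

Let $\cQ=\bigcup_ns^{1/n}\C[s^{1/n}]$ and
\[
\widehat\cT=\bigoplus_{q\in\cQ}e^{q}\,\widehat K\bigl[(s^\beta)_{\beta\in\C},\log s\bigr].
\]
Elements of the summand indexed by $q$ are \emph{homogeneous of exponent $q$}. The ring $\widehat\cT$ is a domain, and its fraction field has constants $\C$. A linear differential operator of order $r$ over $\widehat K$ is surjective on $\widehat\cT$, preserves exponents, and has a kernel of dimension $r$ \cite[Ch.~3]{vdPS}. The formal monodromy $s\mapsto e^{2\pi i}s$ is denoted by $\mu$.

Let $\cT\subset\widehat\cT$ be the algebra of elements which are D-algebraic over $K$. It is stable under the automorphisms that multiply the $e^q$ and the $s^\beta$ by characters or translate $\log s$. Hence it consists of the finite sums of terms $e^qs^\beta(\log s)^ju$ with $u\in M$, and every summation $S=S_{\mathbf I}$ extends to $\cT$.

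Only countably many exponents occur in each argument below. A direction is \emph{generic} if no leading term of a difference of two of them is purely imaginary there. If $g\in\cT$ is non-zero and $q$ is its dominant exponent in a generic direction, then in that direction
\begin{equation}\label{eq:dom}
e^{-q}Sg=O(|s|^m)\quad\text{holds for some $m\in\R$, but not for all.}
\end{equation}
In particular $S$ is injective.

\subsection{The Borel transform}

From now on $f(s)=s^{-1}O(1/s)=\sum a_ns^{-n-1}$, so that $F$ is the formal Borel transform of $f$.

A section of a quotient sheaf over $[\alpha,\beta]$ is represented by a \emph{cochain} $\phi$, that is, by holomorphic functions on the closed subsectors of a subdivision, for $|s|\geq R$. Let $j_d$ be the jump at the subdivision point $d$ (upper value minus lower value). When the jumps lie in $\cN^1$ we put
\begin{equation}\label{eq:borel}
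C\phi(z)=\sum_d\int_{Re^{id}}^{\infty e^{id}}e^{sz}j_d\,ds,\qquad
2\pi i\,\cB\phi(z)=\int_\gamma e^{sz}\phi\,ds-C\phi(z).
\end{equation}
The Hankel contour $\gamma$ comes from infinity in direction $\alpha$, follows $|s|=R$, and returns in direction $\beta$. The integrand must decay at both ends. By Cauchy's theorem, $\cB\phi$ does not depend on $R$ or on the representative modulo $\cN^1$.

For $k<1$, write $z=\xi^{k-1}$. If $\phi$ is a section of $\cE^k/\cN^k$, let $T\phi(\xi)=\int_\gamma e^{sz}\phi\,ds$, where now the radius of $\gamma$ is proportional to $|\xi|$ and its ends satisfy $\arg(sz)=\pm(\frac\pi2+\varepsilon)$. This is well defined modulo $\cN^k$ in the variable $\xi\to\infty$.

\begin{enumerate}
\item[(M3)] Let $f$ be multisummable along $\mathbf I$. Then $F$ is multisummable at $z=0$. A level $\ell<1$ of $f$ gives the level $\ell/(1-\ell)$, for which $-\arg z$ ranges over $I_\ell$ shortened by $\pi/2$ at each end. The sum of $F$ is $\cB(S_{\mathbf I}f)$, with $S_{\mathbf I}f$ taken over $I_1$. For $k<1$, this sum is equal to $\frac1{2\pi i}T(S_{\mathbf I}f)$ modulo $\cN^k$ in $\xi$, with $S_{\mathbf I}f$ taken over $I_k$.
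\end{enumerate}

Indeed, a multisummable series is a sum of Puiseux series with one level each \cite{MR}, and for these the statement is classical \cite[Ch.~5--6]{Bal}. In the last assertion, a summand of level $>k$ is handled by truncating it and its Borel transform at order $|\xi|^k$, which leaves remainders in $\cN^k$.

\section{On the Stokes phenomenon of D-algebraic series}\label{sec:stokes}

For a direction $d$ and a level $k$, let $S^\pm=S^\pm_{d,k}$ be the summation along the flag
\[
I_\ell=J^+_{d,\ell}\ \ (\ell<k),\qquad I_k=J^\pm_{d,k},\qquad I_\ell=J^-_{d,\ell}\ \ (\ell>k).
\]
Thus one crosses $d$ by passing from $S^-_{d,k}$ to $S^+_{d,k}$ for each level in increasing order. We shall expand $S^+g$ in terms of $S^-$ by means of a possibly infinite formal sum $\St_{d,k}\,g$. The goal of this section is:

\begin{theorem}\label{thm:criterion}
An element $g\in\cT$ is D-finite over $K$ if and only if $\St_{d,k}\,g$ is a finite sum for all $d$ and $k$.
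\end{theorem}

\subsection{Stokes operators}

Let $\cQ_{d,k}$ be the set of $q\in\cQ$ with leading term $-\omega(se^{-id})^k$, $\omega>0$. We call $\omega=\omega(q)$ the \emph{weight} of $q$.

\begin{proposition}\label{prop:exp}
Let $g\in\cT$ be homogeneous of exponent $q_0$. There is a unique formal sum $\St g=g+\sum_{q\in\cQ_{d,k}}g_q$, with $g_q\in\cT$ homogeneous of exponent $q_0+q$ and with finitely many non-zero terms below each weight, such that for every $N$ the section
\[
e^{-q_0}\Bigl(S^+g-S^-g-\sum_{\omega(q)<N}S^-g_q\Bigr)
\]
has indicator at most $-N\cos k(\theta-d)$ on $J_{d,k}$.
\end{proposition}

\begin{proof}
Uniqueness follows from \eqref{eq:dom}. For existence we may take $g=u\in M$. Let $P(u)=0$ be an equation over $K$ of minimal order $r$, and then of minimal degree. Its linearization $L$ at $u$ has order $r$. If $r=0$, then $u$ converges and there is nothing to prove. Otherwise let $q_1,\dots,q_r$ be the exponents of a homogeneous basis of $\ker L$.

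Fix a generic $\theta_0\in J_{d,k}$, and modify both flags above level $k$ so that all their intervals contain $\theta_0$. Along this ray put $\nu(q)=-\lim\Re q/|s|^k\in[-\infty,\infty]$. Let $\Sigma$ be the semigroup generated by the $q_i$ with $0<\nu(q_i)<\infty$. Write $O_N$ for a function which is $O(e^{-(N-\varepsilon)|s|^k})$ on the ray for all $\varepsilon>0$, and $O^r_N$ if its first $r$ derivatives are too. Choose $c>0$ such that $\nu\geq c$ on $\Sigma$ and $S^+u-S^-u=O^r_c$.

Suppose that $Y-u\in\cT$ has exponents in $\Sigma$ and that $\eta=S^+u-S^-Y$ is $O^r_N$, with $N\geq c$. Taylor's formula gives
\[
0=P(S^+u)=S^-P(Y)+(S^-L)\eta+O_{N+c}.
\]
Choose $Z\in\cT$, with exponents in $\Sigma$, such that $LZ=-P(Y)$. Then $(S^-L)(\eta-S^-Z)=O_{N+c}$. Apply variation of constants with the summed basis of $\ker L$, integrating from infinity when $\nu(q_i)<N+c$ and from a finite point otherwise. The Wronskian is $e^{q_1+\dots+q_r}$ times a function asymptotic to a non-zero multiple of a power of $s$. We obtain
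\[
\eta=S^-(Z+Z_0)+O^r_{N+c},\qquad Z_0\in\ker L.
\]
By \eqref{eq:dom}, all exponents of $Z+Z_0$ satisfy $\nu\geq N$. Discard those with $\nu=\infty$. Then $Y+Z+Z_0$ satisfies our hypothesis with $N+c$ in place of $N$. Iterating, we get an expansion of $S^+u$ along $\theta_0$, with exponents in $\Sigma\cup\{0\}$.

Order its terms by decreasing size. Suppose that the first few non-zero exponents lie in $\cQ_{d,k}$. The corresponding remainder is a section of $\cF^k/\cN^k$ over $J_{d,k}$. By continuity of indicators, near $\theta_0$ it has the indicator of the next exponential $e^q$. Lemma~\ref{lem:PL}(b) shows that $q\in\cQ_{d,k}$ and gives the required bound on all of $J_{d,k}$. If there is no next term, the remainder lies in $\cN^k$. We conclude by induction.
\end{proof}

Let $\overline\cT$ be the algebra of finite sums of formal sums of the above shape. By uniqueness, $\St=\St_{d,k}$ is a morphism of differential $K$-algebras $\cT\to\overline\cT$. It extends termwise to $\overline\cT$.

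By a \emph{derivation} we always mean a $K$-linear derivation commuting with $\partial$. It is \emph{homogeneous of exponent $q$} if it adds $q$ to all exponents. Examples of exponent $0$ are $\partial/\partial\log s$, and multiplication of each term $e^qs^\beta(\log s)^ju$ by an additive function of $(q,\beta\bmod\Q)$. Let $r(g)$ be the minimal order of an equation for $g$ over $K$.

\begin{lemma}\label{lem:der}
\begin{enumerate}
\item[(i)] The values at $g\in\cT$ of all derivations into $\cT$ defined on a differential subalgebra containing $g$ span a space of dimension at most $r(g)$. Hence every derivation $\cT\to\overline\cT$ takes its values in $\cT$.
\item[(ii)] We have $\St_{d,k}=\exp\Delta_{d,k}$, where $\Delta_{d,k}$ is a derivation of $\cT$ whose homogeneous components have exponents in $\cQ_{d,k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) These values solve the linearized equation at $g$. The homogeneous components of a derivation are derivations, so only finitely many of them are non-zero on a given homogeneous element.

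(ii) Let $u,P,L$ be as above. Each $\St^nu$ solves $P=0$. A non-zero exponent occurring in $\St^nu$ is therefore either a sum of other such exponents or one of the $q_i$. So all of them lie in one finitely generated subsemigroup of $\cQ_{d,k}$, and the least weight in $(\St-1)^nu$ tends to infinity. It follows that $\St^t=\sum_n\binom tn(\St-1)^n$ is well defined, with components polynomial in $t$. It is a differential morphism for all positive integers $t$, hence for all $t$. Take for $\Delta_{d,k}$ its derivative at $t=0$.
\end{proof}

The components of $\Delta=\Delta_{d,k}$ play the role of \'Ecalle's alien derivations. Put
\[
A=A_{d,k}=\{g\in\cT:\St_{d,k}\,g\text{ is a finite sum}\}.
\]

\begin{lemma}\label{lem:A}
\begin{enumerate}
\item[(i)] $A$ is a graded differential subalgebra of $\cT$, stable under all homogeneous derivations of $\cT$.
\item[(ii)] If $u\in M$ and all homogeneous components of $\St u-u$ lie in $A$, then $u\in A$.
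\item[(iii)] If $g\in A$, then $S^+g=S^-\St g$ exactly.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $E$ be a homogeneous derivation. By Lemma~\ref{lem:der}(i), $\St E\St^{-1}$ maps $\cT$ to $\cT$. So $\St Eg=(\St E\St^{-1})\St g$ is finite if $\St g$ is. Using the examples of exponent $0$, we see that $A$ is spanned by terms $e^qs^\beta(\log s)^ju$ with $u\in M\cap A$.

(ii) Let $H$ multiply a term of exponent $q$ by the coefficient of $s^k$ in $q$. Then $g=\St^{-1}H\St u$ lies in $\cT$. The components of $H\St u$ lie in $A$, hence by (i) so do those of $g=\exp(-\Delta)H\St u$. Thus $H\St u=\St g$ is finite, and so is $\St u$.

(iii) We may take $g=u\in M$. Both $S^+u$ and $S^-\St u$ solve $P=0$ and are asymptotic to $u$. Their difference $\eta$ lies in $\cN^k$ and solves a linear equation whose coefficients are asymptotic to those of $L$. On small sectors, that equation has a basis of solutions asymptotic to a formal basis \cite[Thm.~19.1]{Was}. If $\eta\neq0$, it follows that $\eta\in\cF^\ell\setminus\cN^\ell$ in some generic direction close to $d$, with $\ell=\deg q_i>k$. But $\eta$ defines a section of $\cZ^\ell/\cN^\ell$ over $J^-_{d,\ell}$. This contradicts Lemma~\ref{lem:PL}(a) and (b).
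\end{proof}

By (iii), if $u\in M$ is fixed by all Stokes operators, then its sums in all directions glue, so $u$ converges. If it is fixed by those of level $<k$, they glue modulo $\cF^k$, so $u$ has Gevrey order $1/k$.

\subsection{Modules generated by alien derivations}

\begin{lemma}\label{lem:U}
Let $\fn$ be a Lie algebra generated by homogeneous derivations with exponents in $\cQ_{d,k}$. Let $U$ be the $\fn$-module generated by a homogeneous element $g\in\cT$.
\begin{enumerate}
\item[(i)] The image of $\fn$ in $\operatorname{End}U$ has finite dimension.
\item[(ii)] If $\dim U=\infty$, there are linear forms $c\neq0$ on $\fn$ and $\rho$ on $U$ such that $\rho(g)=1$ and $\rho(Eu)=c(E)\rho(u)$ for all $E\in\fn$, $u\in U$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Grade $U$ by weight, with $g$ in weight $0$. By Lemma~\ref{lem:der}(i), the annihilator of $g$ in $\fn$ has a complement spanned by finitely many homogeneous elements $E_1,\dots,E_m$. Let $C$ bound their weights. By the Poincar\'e--Birkhoff--Witt theorem, $U$ is spanned by the $E_1^{n_1}\cdots E_m^{n_m}g$. So $U/U_{>C}$ has finite dimension. The kernel of the action of $\fn$ on this quotient is an ideal. It kills $g$, because $\fn g\cap U_{>C}=0$. Hence it kills $U$.

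(ii) Replace $\fn$ by its image. If $[\fn,\fn]\neq0$, a non-zero homogeneous $Z\in[\fn,\fn]$ of maximal weight is central. Suppose that $\dim U/ZU<\infty$. Then $U$ is a finitely generated $\C[Z]$-module. On $U\otimes_{\C[Z]}\C(Z)$ the scalar $Z$ is a sum of commutators, so it has trace zero. This space is therefore zero, whence $\dim U<\infty$, a contradiction. We may thus pass to $U/ZU$ and $\fn/\C Z$, and by induction assume that $\fn$ is abelian. Then $U$ is a quotient of $\operatorname{Sym}\fn$ of infinite dimension. Take for $\rho$ the evaluation at a point of its spectrum other than the origin.
\end{proof}

In case (ii), suppose that $\fn$ contains the components $\Delta_q$ of $\Delta$. With formal symbols $t^q$ and $g_0=g$, we have
\begin{equation}\label{eq:char}
\sum_q\rho(g_q)\,t^q=\exp\Phi,\qquad\text{where }\Phi=\sum_qc(\Delta_q)\,t^q\text{ is a finite sum.}
\end{equation}
For finite sums $\Phi_1,\dots,\Phi_N$ of this kind, not all zero,
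\begin{equation}\label{eq:inf}
\exp\Phi_1+\dots+\exp\Phi_N\quad\text{has infinitely many terms.}
\end{equation}
To see this, substitute $t^q=e^{\chi(q)y}$ with $\chi$ additive and injective on the group of exponents involved. By Borel's theorem \cite{Bor}, the exponentials of exponential polynomials with non-constant differences are linearly independent over the exponential polynomials.

For $k\leq\infty$, let $B_k$ be the intersection of the $A_{d,\ell}$ for $d\in\R$ and $\ell<k$.

\begin{proposition}\label{prop:W}
Let $g\in B_k$. The smallest graded space $W_k(g)$ containing $g$ and stable under $\mu$ and all $\St_{d,\ell}$, $\ell<k$, has finite dimension. It is the kernel of a monic differential operator whose coefficients lie in $M\cap\C(\!(1/s)\!)$ and are fixed by these Stokes operators.
\end{proposition}

\begin{proof}
Let $\mathcal D$ be the set of homogeneous components of the $\Delta_{d,\ell}$, $\ell<k$. The operator $\mu$ is locally finite and normalizes $\mathcal D$. It is therefore enough to show that a homogeneous $g\in B_k$ lies in a $\mathcal D$-stable space of finite dimension.

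By Lemma~\ref{lem:U}(ii), \eqref{eq:char} and \eqref{eq:inf}, each $D\in\mathcal D$ is locally nilpotent on $B_k$. Thus $e^{tD}$ is a differential automorphism of $B_k$, and for $D_1,\dots,D_m\in\mathcal D$ the map
\[
(t_1,\dots,t_m)\longmapsto g'=e^{t_1D_1}\cdots e^{t_mD_m}g
\]
is polynomial, with values in a space of finite dimension. Its partial derivatives are values at $g'$ of derivations of $B_k$. So the Zariski closure $X$ of its image is irreducible of dimension at most $r(g')=r(g)$. Choose the $D_i$ so that $\dim X$ is maximal. Adding a factor $e^{tD}$ on the left then leaves $X$ unchanged. The linear span of $X$ is the required space.

The Wronskian of a homogeneous basis of $W_k(g)$ is a homogeneous eigenvector of $\mu$. It has the form $e^qs^\beta u$ with $u\in M$, and so is a unit of $\cT$. The coefficients of the monic operator with kernel $W_k(g)$ are quotients of determinants by this Wronskian. They have exponent $0$ and are fixed by every differential automorphism of $B_k$ that preserves $W_k(g)$.
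\end{proof}

\subsection{End of the proof of Theorem~\ref{thm:criterion}}

If $g\in B_\infty$, the operator of Proposition~\ref{prop:W} has convergent coefficients. Conversely, if $g$ solves a linear equation over $K$, then so does every homogeneous component of $\St g$, and these are finite in number.\qed

\medskip
We record one more consequence. Let $w\in B_k$ have exponents of degree $<k$. By Lemma~\ref{lem:A}(iii), a sum of $w$ along a flag centred at a given direction extends across the singular directions to a section $\widetilde w$ of $\cZ^k/\cF^k$ over $\R$. Between consecutive singular directions, $\widetilde w$ is represented by the sum of an element of $W_k(w)$. This \emph{continuation} is unique by Lemma~\ref{lem:PL}(a).

\section{On the nature of the ordinary generating function}\label{sec:main}

Together with Theorem~\ref{thm:criterion}, the following statement proves Theorem~\ref{thm:main}.

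\begin{theorem}\label{thm:finite}
If $f$ is D-algebraic over $K$ and $F$ is D-algebraic over $\C(z)$, then $\St_{d,k}f$ is a finite sum for all $d$ and $k$.
\end{theorem}

\subsection{General strategy and stationary phase}

We argue by contradiction. As $f$ has finitely many levels, there is a least $k$ such that some $\St_{d,k}f$ is infinite. Then $f\in B_k$. After a rotation of the variables we may assume $d=0$, and we drop the indices $(0,k)$. An exponential $e^{-\omega s^k}$ is seen by $F$ at $z=0$ if $k<1$, at $z=\infty$ if $k>1$, and at $z=\omega$ if $k=1$. We treat the three cases in this order.

The rest of this subsection is valid for any level $k\neq1$. Put $z=\xi^{k-1}$, and use the notation of Sections~\ref{sec:sum} and~\ref{sec:stokes} also in the variable $\xi$. Let $\phi$ be a section of $\cF^k/\cN^k$ over $J$. For $k<1$, we have already defined $T\phi$, and we call \emph{negligible} the germs in $\cN^k$. For $k>1$, we put $T\phi=\int_R^{+\infty}e^{sz}\phi\,ds$ and call \emph{negligible} the germs in $\cZ^k$. In the latter case, changing the representative of $\phi$ or turning the ray within $J$ changes $T\phi$ by a negligible germ.

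If $\phi$ has indicator at most $-N\cos k\theta$, then $T\phi$ has indicator at most $\varepsilon_N$ on any compact part of $J$. Here $\varepsilon_N\to-\infty$ if $k<1$ and $\varepsilon_N\to0$ if $k>1$. So $T$ may be applied termwise to the expansions of Proposition~\ref{prop:exp}. The next lemma is proved in Appendix~\ref{app:saddle}.

\begin{lemma}\label{lem:saddle}
To each non-zero homogeneous $g\in\cT$ with exponent $q\in\cQ_{0,k}$ one can attach, linearly, a non-zero homogeneous $g^*\in\widehat\cT$ in the variable $\xi$. Its exponent $q^*$ depends injectively on $q$, and
\[
q^*\sim(k-1)k^{k/(1-k)}\,\omega(q)^{1/(1-k)}\,\xi^k.
\]
\begin{enumerate}
\item[(i)] On $J$, the function $e^{-q^*}T(S^\pm g)$ has the asymptotic expansion $e^{-q^*}g^*$.
\item[(ii)] If $g^*\in\cT$, then $T(S^\pm g)-S^\pm g^*$ is negligible on $J$.
\item[(iii)] Let $k>1$ and $g^*\in\cT$. Suppose that $S^+g$ extends to a section $\widetilde g$ of $\cE^k/\cF^{k'}$ over $\R$, with $k'>k$. Let $0<\theta<\frac\pi2(1-\frac1k)$. On $|\arg s+\theta|\leq\frac\pi2+\varepsilon$, let $\mathbf 1_{>0}\,\widetilde g$ be the cochain equal to $\widetilde g$ for $\arg s>0$ and to $0$ otherwise. Then $C(\mathbf 1_{>0}\,\widetilde g)-S^+g^*$ has exponential type in $z$ near $\arg z=\theta$. The symmetric statement holds for $S^-$, $\theta<0$ and $-\mathbf 1_{<0}\,\widetilde g$.
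\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:match}
If $g^*\in\cT$, then $g'\mapsto g'^*$ is a bijection from the non-zero components of $\St g$ to the non-negligible components of $\St g^*$. If $k<1$, the same holds for $\St f-f$ and $2\pi i(\St F-F)$.
\end{lemma}

\begin{proof}
Up to negligible terms, $T(S^+g)=S^+g^*$. Expand both sides by Proposition~\ref{prop:exp}, and order the non-negligible terms by decreasing size in a generic direction. Each term has finitely many predecessors. By Lemma~\ref{lem:saddle}(i) and \eqref{eq:dom}, the largest terms $T(S^-g')$ and $S^-h$ of the two sides satisfy $g'^*=h$. In particular $g'^*\in\cT$, so these terms cancel by Lemma~\ref{lem:saddle}(ii). Now repeat. For $f$, start from (M3), which gives $T(S^\pm f)=2\pi i\,S^\pm F$ modulo $\cN^k$.
\end{proof}

\subsection{Proof in the case \texorpdfstring{$k<1$}{k<1}}

Let $g_0$ be a component of $\St f-f$. By Lemma~\ref{lem:match}, $g_0^*\in\cT$, and the map $*$ commutes with $\St$, hence with $\Delta$, on the elements $g$ with $g^*\in\cT$.

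Consider a chain $g_0,g_1,\dots$ in which $g_{i+1}$ is a non-zero component of $\Delta g_i$, and let $\omega_i$ be the weight of the exponent of $g_i$. Then $g_{i+1}^*$ is a non-zero component of $\Delta g_i^*$. Lemma~\ref{lem:U}(i), applied to $g_0$ and to $g_0^*$, gives constants $c,C>0$, independent of the chain, such that
\[
\omega_{i+1}-\omega_i\geq c,\qquad\omega_{i+1}^{1/(1-k)}-\omega_i^{1/(1-k)}\leq C.
\]
Since $1/(1-k)>1$, the chains have bounded length. So $\St g_0=\exp(\Delta)g_0$ is finite. Lemma~\ref{lem:A}(ii) now gives $f\in A$, a contradiction.

\subsection{Proof in the case \texorpdfstring{$k>1$}{k>1}}

If $g^*\in\cT$, only finitely many components of $\St g^*$ are non-negligible, so $g\in A$ by Lemma~\ref{lem:match}. In view of Lemma~\ref{lem:A}(ii), it suffices to prove that
\begin{equation}\label{eq:goal}
g^*\in\cT\quad\text{for every component $g$ of $\St f-f$.}
\end{equation}
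The levels between $1$ and $k$ contribute larger terms to $F$ than level $k$ does. We remove them one at a time.

Let $\ell_1<\dots<\ell_m=k$ be the levels in $(1,k]$ of the elements of $W_k(f)$. Fix a small generic $\theta<0$ such that $(0,-\theta]$ contains no singular direction of $W_k(f)$. All functions of $z$ are germs at infinity in direction $\theta$, and all cochains are taken on $|\arg s+\theta|\leq\frac\pi2+\varepsilon$. Call a germ \emph{admissible} if it is the sum of a germ which is D-algebraic over $\C(\{1/z\})$ and of a germ of exponential type. Admissible germs form a vector space. By Cauchy's theorem, $C\psi$ has exponential type whenever the cochain $\psi$ takes its values in some $\cF^\ell$, $\ell>1$.

Let $\phi_i$ be the cochain of sums representing the continuation, in $\cZ^{\ell_i}/\cF^{\ell_i}$, of the sum of $f$ in direction $-\theta$. By (M3), $\cB\phi_1$ is a sum of $F$, so it is D-algebraic. By \eqref{eq:borel}, $C\phi_1$ is admissible.

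Suppose that $C\phi_i$ is admissible, and put $\ell=\ell_i$. Up to higher levels, the jump of $\phi_i$ at $d$ is $S^+_{d,\ell}w-S^-_{d,\ell}w$ for some $w\in W_\ell(f)$. We expand it as $S^-_{d,\ell}(\St_{d,\ell}-1)w$. If $i<m$, this is a finite sum, and for $d>-\theta$ we write it instead as $S^+_{d,\ell}(1-\St_{d,\ell}^{-1})w$. The homogeneous terms $g$ of these expansions have exponents in $\cQ_{d,\ell}$, and Lemma~\ref{lem:saddle} applies to them after a rotation. Call $d$ and its terms \emph{visible} if $|d+\theta|<\frac\pi2(1-\frac1\ell)$.

\smallskip
\emph{Step 1: every visible term $g$ satisfies $g^*\in\cT$.} If $d$ is not visible, its ray can be turned within $J_{d,\ell}$ into the half-plane $\Re(sz)<0$, so its contribution to $C\phi_i$ is negligible. The visible terms give pairwise distinct growing exponentials $e^{q^*}$. Order them by decreasing size as $g_1,g_2,\dots$, and suppose that $g_j^*\in\cT$ for $j<n$. Then $C\phi_i-\sum_{j<n}S^\pm g_j^*$ is admissible. By Lemma~\ref{lem:saddle}(i) and (ii), it is asymptotic to $g_n^*$. So is its D-algebraic part $G$. If $P(G)=0$, then, as $e^{q_n^*}$ grows, the homogeneous part of $P$ of highest degree vanishes at $g_n^*$. Hence $g_n^*\in\cT$.

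\smallskip
\emph{Step 2: if $i<m$, then $C\phi_{i+1}$ is admissible.} Each term $g$ lies in $W_{\ell_{i+1}}(f)$, so its sum has a continuation $\widetilde g$ in $\cE^{\ell}/\cF^{\ell_{i+1}}$. Put $\psi_g=\mathbf 1_{>d}\,\widetilde g$ if $d>-\theta$, and $\psi_g=-\mathbf 1_{<d}\,\widetilde g$ if $d<-\theta$. The cochain $\phi_i-\sum_g\psi_g$ has jumps in $\cF^{\ell_{i+1}}$ and agrees with $\phi_i$ at $-\theta$. By uniqueness of continuation, it equals $\phi_{i+1}$ modulo $\cF^{\ell_{i+1}}$. It remains to see that each $C\psi_g$ is admissible.

For visible $g$, this follows from Step~1 and Lemma~\ref{lem:saddle}(iii). Otherwise, cut $\psi_g$ at a direction of $J_{d,\ell}$ in which $\Re(sz)<0$. One part takes its values in $\cF^\ell$, and the other has all its jumps in $\Re(sz)<0$. So $C\psi_g$ has exponential type.

\smallskip
By induction, Step~1 holds for $i=m$. There the direction $d=0$ is visible and has $w=f$. This proves \eqref{eq:goal}.

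\subsection{Proof in the case \texorpdfstring{$k=1$}{k=1}}

The \emph{major} of a section $\phi$ of $\cZ^1/\cF^1$ is $y(\zeta)=\int_{Re^{i\alpha}}^{\infty e^{i\alpha}}e^{s\zeta}\phi\,ds$. It is defined modulo $\C\{\zeta\}$, and turning $\alpha$ continues it around $\zeta=0$. We put $\var y=y(\zeta e^{-2\pi i})-y(\zeta)$. We recall its classical properties \cite{Eca,Mal}.
\begin{itemize}
\item The major is holomorphic at $0$ only if $\phi=0$.
\item The operator $\partial$ becomes multiplication by $-\zeta$. Multiplication by a series of Gevrey order~$1$ in $s^{-1}\C[[1/s]]$ becomes convolution with its Borel transform.
\item The major is a convergent Puiseux series plus $v\log\zeta$, with $v\in\C\{\zeta\}$, exactly when $\phi$ is the periodic section attached to a Puiseux series of Gevrey order $1$. Then $-v$ is the Borel transform of the terms with negative integer exponents.
\end{itemize}

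Let $\cT'$ be the space of elements of $\cT$ with exponents of degree $<1$. For $w\in\cT'$, let $y_w$ be the major of $S^\pm w$. By \eqref{eq:dom}, it is singular at $0$ unless $w=0$. For $g=e^{-\omega s}w$ we write $\cB g$ for $\cB(S^+g)$. This function is holomorphic in a thin sector $-\varepsilon<\arg(z-\omega)<0$, and $2\pi i\,\cB g(\omega+\zeta)=\var y_w$ for small $\zeta$.

\begin{lemma}\label{lem:sing}
Write $\St g=\sum_{\omega'\geq\omega}e^{-\omega's}w_{\omega'}$ with $w_{\omega'}\in\cT'$. For every real $\omega'>\omega$, the function $2\pi i\,\cB g(\omega'+\zeta)+y_{w_{\omega'}}(\zeta)$ extends holomorphically from below to $\zeta=0$.
\end{lemma}

\begin{proof}
Up to an entire function, $2\pi i\,\cB g$ is the integral of $e^{sz}S^+g$ along $\arg s=\frac\pi2+\varepsilon$, minus the same integral along a ray in $J$. The first is holomorphic near $(\omega,+\infty)$. In the second, insert the expansion of Proposition~\ref{prop:exp} with $N>\omega'$. The remainder gives a function holomorphic near $\omega'$. The term $e^{-\omega''s}S^-w_{\omega''}$ is defined over $J^-$, so its ray can be turned past $-\frac\pi2$. It gives the major $y_{w_{\omega''}}(z-\omega'')$, which extends from below to every real point other than $\omega''$.
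\end{proof}

The next lemma is proved in Appendix~\ref{app:volterra}.

\begin{lemma}\label{lem:volterra}
Let $w\in\cT'\cap B_1$. In the variable $1/\zeta$ we have $y_w=S\widehat y$ for some $\widehat y\in\cT$. For every derivation $E$ there is $w'\in\cT'$ such that $S(E\widehat y)=\var y_{w'}$.
\end{lemma}

By (M3), the function $F^+=\cB f$ is D-algebraic over $\C(z)$. Let $L\neq0$ be the linearization at $F^+$ of a minimal equation. Write $\St f=f+\sum_{\omega>0}f_\omega$, with $f_\omega=e^{-\omega s}w_\omega$. By Lemma~\ref{lem:A}(i), $w_\omega\in\cT'\cap B_1$.

\smallskip
\emph{Step 1: there is $\omega^*$ such that, if $g\in e^{-\omega s}\cT'$ with $\omega>\omega^*$ and $L\cB g=0$, then $\cB g$ extends holomorphically along $(\omega^*,+\infty)$.}
Let $\cV$ be the span of all $g\in e^{-\omega s}\cT'$, $\omega>0$, with $L\cB g=0$. Finitely many of the thin sectors always meet in a convex open set, so $\cB\cV$ has finite dimension. Choose $\cV_0\subset\cV$ of finite dimension with $\cB\cV_0=\cB\cV$. Let $\omega^*$ exceed all weights occurring in $\cV_0$ and in $\St(\cV_0\cap A)$.

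Given $g$, take $g'\in\cV_0$ with $\cB g=\cB g'$. By Lemma~\ref{lem:sing}, $\St(g-g')$ has no term of weight $>\omega$, so $g-g'\in A$. As $A$ is graded, $g'\in A$. The claim follows from Lemma~\ref{lem:sing} applied to $g'$.

\smallskip
\emph{Step 2: for $\omega>\omega^*$, we have $w_\omega\in\widehat K$, and the part $f_\omega^0$ of $f_\omega$ with integer powers of $s$ is fixed by $\St$.}
Let $\widehat y$ be given by Lemma~\ref{lem:volterra} for $w_\omega$. By Lemma~\ref{lem:sing}, $F^+(\omega+\zeta)$ is the sum of $-\widehat y/2\pi i$ plus a convergent series. This transseries satisfies the equation of $F^+$, so $L\,S(E\widehat y)=0$ for every derivation $E$. Lemma~\ref{lem:volterra} and Step~1 show that $E\widehat y\in\C\{\zeta\}$, and that its sum extends along $z\in(\omega^*,+\infty)$.

Taking for $E$ the examples of exponent $0$, we find that $\widehat y$ is a Puiseux series plus $v\log\zeta$, where $v$ extends along $(\omega^*,+\infty)$. The alien derivations have non-zero exponents, so they kill $\widehat y$, and the Puiseux series converges. Hence $S^-w_\omega$ is, modulo $\cF^1$, the periodic section attached to some $u\in\widehat K$. By \eqref{eq:dom}, $u$ is the component of exponent $0$ of $w_\omega$. By (M1), $S^-(w_\omega-u)\in\cF^1$, so $w_\omega=u$. Finally, $\cB f^0_\omega=-v$ has no singular point beyond $\omega$. Lemma~\ref{lem:sing} gives $\St f_\omega^0=f_\omega^0$.

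\smallskip
\emph{Step 3: the contradiction.} Let $\fn$ be generated by the components of all $\Delta_{2\pi j,1}$, $j\in\Z$. It is normalized by $\mu$, because $\St_{2\pi j,1}=\mu^{-j}\St\mu^j$. The module $U$ generated by $f$ has infinite dimension, since $\St f$ is infinite. Take $c$ and $\rho$ from Lemma~\ref{lem:U}(ii), and let $\Phi_j$ correspond to $\Delta_{2\pi j,1}$ in \eqref{eq:char}. As $c\neq0$, some $\Phi_{j_0}$ is non-zero.

Since $\mu f=f$, the eigenvalues of $\mu$ on $U$ are products of its eigenvalues on the image of $\fn$. By Lemma~\ref{lem:U}(i) they lie in a finitely generated group. So the roots of unity among them have order dividing some $N$. For $\omega>\omega^*$, Step~2 then gives
\[
\sum_{j=j_0}^{j_0+N-1}\mu^{-j}f_\omega=Nf^0_\omega.
\]
This element is fixed by $\mu$ and $\St$, so it is killed by $\fn$, and therefore by $\rho$. As $\St_{2\pi j,1}f=\mu^{-j}\St f$, the sum $\sum_{j=j_0}^{j_0+N-1}\exp\Phi_j$ has finitely many terms. This contradicts \eqref{eq:inf} and completes the proof of Theorem~\ref{thm:finite}.\qed

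\section{Examples and remarks on the main theorem}\label{sec:remarks}

\begin{proof}[Proof of Corollary~\ref{cor:test}]
Suppose that $O$ is not strongly differentially transcendental. By Theorem~\ref{thm:main}, the derivatives of $f$ span a $K$-space of finite dimension. By Birkhoff's algebraization theorem \cite[Ch.~12]{vdPS}, this space has a basis in which $\partial$ has a matrix over $\C(s)$. Moving polynomial parts, we can write
\[
f=c_0+e_0+\sum_ic_ie_i
\]
in $s^{-1}\C[[1/s]]$, where the $c_i$ converge and the $e_i$ are D-finite over $\C(s)$, of Gevrey order $1$. Hence
\[
F(z)=\widehat c_0(z)+\widehat e_0(z)+\sum_i\int_0^z\widehat c_i(z-t)\,\widehat e_i(t)\,dt,
\]
with $\widehat c_i$ entire of exponential type and $\widehat e_i$ convergent and D-finite. So $F$ continues along all paths avoiding a finite set, and has finite order at infinity. Its branches lie in the span of finitely many functions: replace the $\widehat e_i$ by a basis of their branches, and integrate either up to $z$ or along generators of the fundamental group.
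\end{proof}

Table~\ref{tab:ex} gives some applications. The first two rows recover results of \cite{Kla} and \cite{BDR25} without any functional equation. The next two are among the cases left open in \cite{BDR24}. For trees, the monodromy group contains all transpositions of the infinitely many branches, which are therefore linearly independent.

\begin{table}[ht]\centering
\begin{tabular}{|l|l|l|}\hline
\textbf{sequence}&\textbf{EGF}&\textbf{obstruction}\\\hline
Bell numbers&$\exp(e^z-1)$&infinite order\\
singular walks, $Q_{\mathcal A}(x,0,\frac12)$&$1/\cos^2(z/2)$&infinitely many poles\\
labelled rooted trees&$F=ze^F$&independent branches\\
Bernoulli numbers of the second kind&$z/\log(1+z)$&independent branches\\
Schr\"oder's fourth problem&$2F+1-e^F=z$&infinitely many branch points\\\hline
\end{tabular}
\caption{Sequences with a strongly differentially transcendental OGF.}\label{tab:ex}
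\end{table}

\paragraph{The reverse reading.}
Theorem~\ref{thm:finite} also proves the differential transcendence of EGFs. Let $u=\sum n!\,s^{-n}$, so that $\St_{0,1}u=u-2\pi i\,se^{-s}$. Indecomposable permutations have the D-algebraic OGF $1-1/u$, whose image under $\St_{0,1}$ is an infinite geometric series. So their EGF is differentially transcendental over $\C(z)$.

\paragraph{The choice of the base fields.}
The EGF in the last example converges. Hence $\C(z)$ cannot be replaced by $\C(\{z\})$ in the hypothesis of Theorem~\ref{thm:main}. Nor can ``D-finite over $\C(\{x\})$'' be replaced by ``D-finite over $\C(x)$'' in its conclusion. Indeed, the second function in \eqref{eq:theta} below is D-algebraic and not D-finite, and it is entire of exponential type, so it is the EGF of a sequence with convergent OGF.

\section{Conclusion and open questions}\label{sec:conclusion}

If the OGF and the EGF of a sequence are both D-algebraic, we have shown that all the divergence of the OGF is of linear origin: it is a combination of D-finite series with convergent coefficients. The Pak--Yeliussizov conjecture further predicts that these coefficients can be taken rational. Already for a convergent OGF, this remains open.

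That case is delicate, because a very close variant of it is false. Put $c_n=\frac1{n!}\sum_{m\in\Z}m^{2n}e^{-m^2}$ and $(\frac12)_n=(2n)!/(4^nn!)$. Then
\begin{equation}\label{eq:theta}
\sum_{n\geq0}c_nx^n=\sum_{m\in\Z}e^{-m^2(1-x)},\qquad
\sum_{n\geq0}\frac{c_n}{(\frac12)_n}z^n=\sum_{m\in\Z}e^{-m^2}\cosh(2m\sqrt z).
\end{equation}
These are a Jacobi theta function in its modular and in its elliptic variable, so both are D-algebraic. The first has a natural boundary, so neither is D-finite. A proof of the remaining case must therefore either distinguish $n!$ from $(\frac12)_n$ or use the arithmetic of the coefficients.

\appendix
\section{Proof of Lemma~\ref{lem:saddle}}\label{app:saddle}

The method is the stationary phase analysis of the Fourier transform, familiar for linear equations \cite{Mal}. Put $\omega=\omega(q)$, $s_*=(k\omega)^{1/(1-k)}\xi$ and $s=s_*\sigma$. Up to $o(|\xi|^k)$, the phase $sz+q(s)$ is
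\[
\varphi=\omega s_*^k\,(k\sigma-\sigma^k),
\]
which has a non-degenerate critical point at $\sigma=1$.

\paragraph{The local contribution.}
The function $\xi^{-k}(sz+q(s))$ is holomorphic in $(\sigma,\xi^{-1/n})$ near $(1,0)$, for a suitable $n$. By the Morse lemma with parameters, $sz+q(s)=v(\xi)-\xi^k\tau^2$ in a local coordinate $\tau$. Let $q^*$ be the part of $v$ of positive degree. If $q_1\neq q_2$ have the same weight, their critical values differ by a quantity equivalent to $(q_1-q_2)(s_*)$. So $q\mapsto q^*$ is injective.

Up to factors $e^{q^*}\xi^\beta(\log\xi)^j$, the integral of $e^{sz}S^\pm g$ across the saddle is a finite sum of integrals
\[
\int e^{-\xi^k\tau^2}a(\tau,\xi)\,S^\pm u(s)\,d\tau
\]
over a short segment on which $\xi^k\tau^2\geq0$. Here $u\in M$, and $a$ is holomorphic in $(\tau,\xi^{-1/n})$. Termwise integration defines $g^*$, which is non-zero as one sees on its leading terms.

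Modulo $\cF^k$, such an integral operator does not depend on the segment. It preserves $\cA$, periodicity, and $\cF^\ell$ for $\ell\leq k$. It thus carries the sections $u_j$ of level $<k$ to a compatible system for the transformed series. By the uniqueness in (M1), if $g^*\in\cT$, then on the closure of $J$
\begin{equation}\label{eq:local}
\text{the integral across the saddle is }S^\pm g^*\text{ modulo }e^{q^*}\cF^k.
\end{equation}

\paragraph{Contours.}
We now give contours on which $\Re\varphi$ has a strict maximum at $\sigma=1$. The rest of such a contour contributes a term in $e^{q^*}\cF^k$. By symmetry we only consider $S^+$. Write $\sigma=re^{it}$ and $\psi=k\arg\xi$, so that $\arg(sz)=\psi+t$ and
\[
\Re\varphi=\omega|s_*|^k\bigl(kr\cos(\psi+t)-r^k\cos(\psi+kt)\bigr).
\]
At the upper endpoint $\psi=\frac\pi2$, the bracket is $r^k\sin kt-kr\sin t$. Below, $t_0>0$ is small.

\emph{Case $k<1$.} For $|\psi|<\frac\pi2$, take the arc $r=1$, $|\psi+t|\leq\frac\pi2+\varepsilon$, and the two outward rays from its ends. On the arc the bracket has derivative $k(\sin(\psi+kt)-\sin(\psi+t))$, which has the sign of $-t$. On the rays both of its terms decrease. This gives (i).

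For $\psi=\frac\pi2$, the bracket is negative on the arc $r=1$, $-\pi-\varepsilon\leq t<0$, and on the outward ray from its lower end. It is also negative on the ray $t=t_0$, $r\geq1+t_0$. Join these pieces through the saddle, along its directions of descent. By \eqref{eq:local}, $e^{-q^*}(T(S^+g)-S^+g^*)$ is then a section of $\cF^k/\cN^k$ over $J^+$. It vanishes by Lemma~\ref{lem:PL}(b), which gives (ii).

\emph{Case $k>1$.} For $|\psi|<\frac\pi2$, take the ray $t=0$. This gives (i), and shows that $T(S^+g)-S^+g^*$ satisfies the bound of Lemma~\ref{lem:PL}(c).

Let $Y(\xi)$ be the integral of $e^{sz}S^+g$ from a point $a$, with $|a|=\delta|\xi|$ and $\arg(az)$ slightly larger than $\frac\pi2$, along the circle $|s|=|a|$ to the positive axis, and then to $+\infty$. It is defined for $\psi$ near $\frac\pi2$. Under the hypothesis of (iii), it is defined on all of $J^+$, using $\widetilde g$. For $\delta$ small, moving $a$ changes $Y$ by an element of $\cF^k$. Letting $\delta\to0$ shows that $Y-T(S^+g)\in\cZ^k$.

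For $\psi=\frac\pi2$, deform the path into the segment $t=t_0$, $r\leq1-t_0$, followed by a crossing of the saddle and by the ray $t=-t_0$, $r\geq1+t_0$. The bracket is negative away from the saddle. By \eqref{eq:local}, $Y-S^+g^*\in\cF^k$ near the upper endpoint of $J$. Lemma~\ref{lem:PL}(c) now gives (ii).

Under the hypothesis of (iii), $Y-S^+g^*$ is therefore a section of $\cZ^k/\cF^k$ over $J^+$ which vanishes at the endpoint. It is zero by Lemma~\ref{lem:PL}(a). Apply Cauchy's theorem to each piece of the cochain, between the radii $R$ and $\delta|\xi|$. It shows that $C(\mathbf 1_{>0}\,\widetilde g)-Y$ is a sum of three kinds of terms:
\begin{itemize}
\item an integral over $|s|=R$, which has exponential type;
\item an integral from $|s|=R$ to $a$ along a ray, on which the integrand is bounded;
\item integrals of $e^{sz}$ times jumps in $\cF^{k'}$ over $|s|\geq\delta|\xi|$, which are bounded since $k'>k$.
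\end{itemize}
This proves (iii).\qed

\section{Proof of Lemma~\ref{lem:volterra}}\label{app:volterra}

The lemma reflects the link between microdifferential and differential equations in one variable \cite{Mal}. We give a direct argument.

Let $W=W_1(w)$ and $n=\dim W$, and let $\partial^n+\sum_{i<n}b_i\partial^i$ be the operator of Proposition~\ref{prop:W}. The $b_i$ have Gevrey order $1$. They lie in $s^{-1}\C[[1/s]]$, because all exponents of $W$ have degree $<1$. The continuations of the elements of $W$ form an $n$-dimensional space, stable under monodromy and killed by this operator. So their majors $y$, chosen linearly, are holomorphic on the universal cover of a punctured disc. They satisfy
\[
\zeta^ny(\zeta)+\int_{\zeta_0}^\zeta N(\zeta,t)\,y(t)\,dt=h(\zeta),\qquad
N(\zeta,t)=(-1)^n\sum_i\widehat b_i(\zeta-t)(-t)^i.
\]
Here $0<|\zeta_0|<\varrho$ with $\varrho$ small, and $h$ (which depends on $y$) is holomorphic for $|\zeta|\leq\varrho$.

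On the Banach space of functions holomorphic in $|t|<\varrho$ and continuous up to the boundary, define for $|\zeta|<\varrho$
\[
\Lambda_\zeta G(t)=t^nG(t)+\int_t^\zeta G(\tau)N(\tau,t)\,d\tau .
\]
Fubini's theorem gives $\int_{\zeta_0}^\zeta(\Lambda_\zeta G)\,y\,dt=\int_{\zeta_0}^\zeta Gh\,dt$. The operator $\Lambda_\zeta$ depends holomorphically on $\zeta$. It is a compact perturbation of multiplication by $t^n$, so it is Fredholm of index $-n$. For $\zeta\neq0$ it is injective, by uniqueness for Volterra equations near $t=\zeta$.

Let $m_1,\dots,m_n$ span a complement of its image for one value $\zeta\neq0$. By the analytic Fredholm theorem, the map $(G,p)\mapsto\Lambda_\zeta G+\sum p_jm_j$ has an inverse which is meromorphic in $|\zeta|<\varrho$. Put $I_j=\int_{\zeta_0}^\zeta m_jy\,dt$. For every holomorphic $m(\zeta,t)$ we get
\begin{equation}\label{eq:reduce}
\int_{\zeta_0}^\zeta m(\zeta,t)\,y(t)\,dt=\sum_jp_j(\zeta)I_j(\zeta)+p_0(\zeta),
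\end{equation}
where the $p_j$ are meromorphic and only $p_0$ depends on $y$. Taking $m=N$ gives an expression of the same form for $y$ itself. Since $I_j'=m_jy$, the vector $I=(I_j)$ solves an inhomogeneous linear system of size $n$ over $\C(\{\zeta\})$. Its homogeneous part does not depend on $y$.

The vector $\var I$ solves the homogeneous system. If $\var I=0$, then $y$ and all the integrals \eqref{eq:reduce} are single-valued. So $\oint t^jy\,dt=0$ for all $j\geq0$, the major $y$ is holomorphic, and it comes from $0\in W$. By a dimension count, every solution of the homogeneous system is $\var I$ for some $w'\in W$.

Summation maps the formal solutions of a linear system onto its analytic solutions. For the given $w$ we thus have $I=S\widehat I$ and $y_w=S\widehat y$, with entries in $\cT$. If $E$ is a derivation, $S(E\widehat I)$ solves the homogeneous system, so it is the variation attached to some $w'\in W$. The expression of $y$ in terms of $I$ gives $S(E\widehat y)=\var y_{w'}$.\qed

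\end{document}
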